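# CaliBypass: In-Situ Surface Code Calibration with Linear Qubit Overhead and No Loss of Fault Distance

Claude

*Autonomous unpublished manuscript*

## Abstract

Qubits drift, so a long error-corrected computation may have to take them offline for calibration while it runs. CaliScalpel does this by cutting holes in surface code patches and enlarging the patches to compensate. We prove that if qubits are offline for a fraction $\rho$ of the time, a patch treated this way needs a relative qubit overhead of at least $2\sqrt\rho$. We then present CaliBypass, whose overhead is linear in $\rho$. It moves bands of spare rows across a square lattice and routes the gates that cross a band around the offline qubits. Under uniform drift, the leading overhead is $4\rho$ and approaches $2\rho$ with taller bands. On a large array at $\rho=0.5\%$, this replaces at least 14.6% by 2.1%. Under arbitrary drift rates, the overhead is linear in the largest offline fraction. Every round keeps its four CNOT layers, no check is skipped, and neither the spacelike nor the timelike fault distance falls. The price is a constant-factor increase in noise along the bands. All results are analytic.

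## 1 Introduction

The surface code protects a computation only while physical error rates stay low [2]. On superconducting hardware these rates drift within hours, and useful programs are expected to run for longer than that. Dedicated calibration experiments restore a gate, but they destroy the states of the qubits involved.

CaliScalpel, by Fang et al. [1], runs such experiments during the computation. It removes the affected qubits by code deformation and enlarges the patch to recover the lost distance. Its authors report qubit overheads of 12–15%, and 24% in their comparison on full programs. They count $4kd+4k^2$ added qubits for $k^2$ offline qubits in a distance-$d$ patch, so the relative overhead grows as the square root of the offline fraction. We show that no schedule removes this square root. This raises the question: *can a running surface code pay only in proportion to the qubits that are offline?*

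We answer it with **CaliBypass**, which leaves the code unchanged and changes where the code sits on the chip. A band of spare rows is inserted between two rows of the circuit, and the gates between those rows are executed remotely. Ordinary remote gates would fill every column of the band and leave nothing to calibrate. The key observation is that *one line of qubits can carry two neighboring gates within a standard round, and a fault on that line is no worse than a fault the standard circuit already has.* Half of the columns are then free.

This paper makes the following contributions:

- We give a calibration scheme whose qubit overhead is linear in the offline fraction, with unchanged round depth and no loss of fault distance (Theorem 1). It covers lattice surgery as well as memory.
- We design a four-layer instruction that executes two remote CNOTs on one lane, and analyze all of its faults (Section 6).
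- We give explicit schedules for uniform and for arbitrary drift rates (Section 5).
- We prove that isolating $s$ data qubits by deformation requires $(d+\sqrt s)^2$ data sites (Theorem 7).

## 2 Background

### 2.1 Surface Code Circuits

**Rounds.** The hardware is a square lattice with $U$ columns and $V$ rows. A CNOT can act in either direction between nearest neighbors. A *round* consists of one preparation layer, four CNOT layers and one measurement layer.

**Reference circuits.** We draw the standard circuit [3] along the axes of the couplers, so rotated patches appear tilted by 45°. Site $(x,y)$ is a data qubit if $x+y$ is even. The other sites are $X$ checks in even rows and $Z$ checks in odd rows. An $X$ check is the control of its CNOTs, and a $Z$ check is the target. The layers couple the following pairs:

1. each check and its left neighbor;
2. vertical neighbors in rows $2j$ and $2j+1$;
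3. vertical neighbors in rows $2j+1$ and $2j+2$;
4. each check and its right neighbor.

In each round of a *reference circuit*, some data qubits are in use and some checks are active. An active check is prepared, interacts with every neighboring data qubit in use, and is measured. Data qubits enter use by preparation and leave by an $X$ or $Z$ measurement. This includes memory, and $XX$ and $ZZ$ lattice surgery [4] between equally oriented patches separated by spare data qubits.

We use two properties of these circuits.

- **(R1)** Every vertical CNOT points from an even row to an odd row. All CNOTs between two given rows lie in the same layer, which is 2 or 3.
- **(R2)** If both vertical sides of a unit square carry CNOTs in a round, so do both horizontal sides, each in layer 1 or 4.

### 2.2 Faults and Distance

A *location* is a preparation, CNOT, measurement or idle step. A *fault* is an arbitrary Pauli error on the qubits of one location. It factors into an $X$ part, which affects only $Z$-basis results, and a $Z$ part, which affects only $X$-basis results.

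Detectors and logical observables are parities of results in a single basis. The *fault distance* of an observable is the least number of faults that flip it and flip no detector. This definition covers both the spacelike distance of a memory and the timelike distance of a lattice surgery measurement.

## 3 Overview

CaliBypass works in the same three stages as [1].

**Preparation time.** Drift and crosstalk data are turned into deadlines for small windows of the chip (Section 4).

**Compilation time.** A scheduler decides where the bands lie and which windows are offline (Section 5). The schedule does not depend on the program.

**Runtime.** Three instructions execute the gates that cross a band and move the bands (Section 6). All corrections are tracked in the Pauli frame.

## 4 Preparation-time Device Characterization

We start from the quantities measured in [1]: each gate's crosstalk neighborhood, calibration time and drift rate.

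**Windows.** A *window* is a $w\times w$ square of sites, where $w\ge2$ is even. Every gate is assigned to a window that contains it and its crosstalk neighborhood. A window is offline while its gates are calibrated. Overlapping windows may not be calibrated together.

**Deadlines.** Time is divided into *slots* of $\tau$ rounds. The first $4V$ rounds of a slot are set aside for moving bands, and the rest must suffice to calibrate one window. Let $T_W$ be the number of rounds for which all gates of window $W$ stay below a target error rate $p$. Put $n_W=\lfloor T_W/\tau\rfloor$. A schedule *meets the deadlines* if it calibrates each $W$ at least once in any $n_W$ consecutive slots. On a device that starts calibrated, all gates in use then stay below $p$ indefinitely.

**Load.** The *load* of a site $q$ is

$$\rho(q)=\sum_{W\ni q}\frac1{n_W}.$$

The windows containing $q$ need separate slots. Hence every scheme that meets the deadlines keeps $q$ offline in at least a fraction $\rho(q)$ of the slots in the long run.

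## 5 Compilation-time Band Scheduling

### 5.1 Problem Formulation

The goal is to meet all deadlines while giving up as few rows as possible.

**Theorem 1.** *In each case below, an explicit schedule meets all deadlines while the $U\times V$ array runs any reference circuit on $(U-w)\times(V-R)$ sites.*

*(a) Uniform drift. Suppose that $n_W=n$ for all windows, and that $\rho=w^2/n\le1/6$. For any integer $m\ge1$, with $H=(m+1)w$,*
$$R\le\Big(2+\frac2m\Big)\rho V+2H.$$

*(b) Arbitrary drift. Suppose that every site has load at most $\rho\le1/24$. With $H=3w$,*
$$R\le18\rho V+H.$$

*Each reference round takes exactly one round, and at most $2V$ rounds are added per slot. The fault distance of every observable is at least its value in the reference circuit.*

This section proves the scheduling claims. Section 6 supplies the circuits and proves the distance claim.

**Layouts.** Put $h=mw$ and $H=h+w$. With $k$ bands we have $R=kH$, and the reference circuit has $V_0=V-kH>0$ rows. It occupies the middle $U-w$ columns.

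A *layout* is a list of integer cuts $0\le v_1\le\dots\le v_k\le V_0$. Band $j$ occupies the physical rows
$$v_j+(j-1)H+1,\ \dots,\ v_j+jH,$$
and the reference rows fill the remaining rows in order. A band is *inner* if $0<v_j<V_0$. The cuts of inner bands must differ by at least 2. A *hole* is a rectangle of width $w$ and height $h$.

Section 6 provides two capabilities.

- **(B1)** An inner band can keep offline any set of holes in its middle $h$ rows whose left columns differ pairwise by at least $2w$. A band that is not inner is crossed by no gate and is entirely free.
- **(B2)** One added round can change each cut by at most one, provided that different bands cross different reference rows.

### 5.2 Placing the Bands

Choose some rows $y\le V-w+1$ as *anchors*. Give them weights $\omega_y\ge0$ such that

$$\text{any } H+2 \text{ consecutive rows have total weight at most }1.\tag{1}$$

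Let $k=\lceil\sum_y\omega_y\rceil$. Add a dummy anchor in row $V+H+1$ that brings the total weight to $k$. Condition (1) still holds. Divide $[0,k)$ into consecutive half-open intervals $I_y$ of length $\omega_y$, in the order of the rows. For a *phase* $\theta\in[0,1)$, let $y_j$ be the anchor whose interval contains the point $j-1+\theta$.

**Lemma 2.** *For each phase there is a layout with the following property. Simultaneously for all $j$, any set of holes with bottom row $y_j$ and left columns at least $2w$ apart can be offline, as far as the holes lie in the array. Any two of these layouts are joined by at most $2V$ steps of type (B2).*

*Proof.* The intervals of rows $y_j,\dots,y_{j+1}$ contain two points at distance 1, so their total weight exceeds 1. By (1), $y_{j+1}-y_j\ge H+2$. Define
$$u_j=y_j-1-w/2-(j-1)H.$$
Then $u_{j+1}\ge u_j+2$. Let $v_j$ be $u_j$ truncated to $[0,V_0]$. There are three cases.

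- If $0<u_j<V_0$, the middle rows of band $j$ begin at $y_j$, and (B1) applies.
- If $u_j\le0$, then rows $1,\dots,jH$ are free, and $y_j+h-1\le jH$.
- If $u_j\ge V_0$, then all rows above $V_0+(j-1)H$ are free, and $y_j>V_0+(j-1)H$.

To pass from $(u_j)$ to another such list $(u'_j)$, move every entry one unit toward its destination in each step. After $i$ steps, entry $j$ is the median of $u_j-i$, $u'_j$ and $u_j+i$. The median is monotone and commutes with translation, so consecutive entries stay at least 2 apart. Truncation therefore gives valid layouts, and different bands cross different rows. The number of steps is at most $V+H\le2V$. ∎

We follow each step with one round of the program. A change of layout then fits in the first $4V$ rounds of a slot and adds at most $2V$ rounds.

### 5.3 Uniform Drift

*Proof of the bound in Theorem 1(a).* Take as anchors the rows $y\le V-w+1$ with $(y-1)\bmod h<w$. A hole at such an anchor is a stack of $m$ disjoint windows, and every window belongs to one such stack.

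Give each anchor weight $2w/n$. Any $H+2=h+w+2$ consecutive rows contain at most $2w+2$ anchors. Their weight is at most $(4+4/w)\rho\le6\rho\le1$, which is (1).

Cut each $I_y$ into $2w$ pieces of length $1/n$. When a point $j-1+\theta$ falls in piece $i$, calibrate the holes at anchor $y$ whose left column is congruent to $i$ modulo $2w$. In slot $\nu$, use the phase $(\nu\bmod n)/n$. Each piece is hit once in any $n$ consecutive slots, so the deadlines are met.

There are at most $V/m+w$ anchors. Hence
$$R=kH\le H\Big(\frac{2\rho V}{mw}+2\rho+1\Big)\le\Big(2+\frac2m\Big)\rho V+2H.\qquad∎$$

### 5.4 Arbitrary Drift

Each window is now visited at its own rate, using the golden-ratio policy of Itai and Rosberg [24]. Let $\varphi=(1+\sqrt5)/2$, and let $F_1=F_2=1,F_3,\dots$ be the Fibonacci numbers. We use the three-distance theorem for $\varphi$ [25]: if $F_i\le n<F_{i+1}$, then $n$ consecutive multiples of $\varphi$ modulo 1 cut the circle into arcs of length at most $\varphi^{2-i}$. Since $n<\varphi^{i+1}/\sqrt5$,

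$$\text{every arc is shorter than }\frac{\varphi^3}{\sqrt5\,n}<\frac2n.\tag{2}$$

*Proof of the bound in Theorem 1(b).* Take $m=2$ and the anchors $y=1,w+1,2w+1,\dots$ up to $V-w+1$. Anchor $y$ serves the windows whose bottom row lies in $[y,y+w)$. Each of these fits in the hole with bottom row $y$ and the same left column.

All of these windows meet row $y+w-1$. Let $\rho_y$ be the largest load in that row, and set $\omega_y=6\rho_y$. Any $3w+2$ consecutive rows contain at most four anchors, so (1) holds.

Give each window $W$ of this anchor a half-open arc of length $2/n_W\le2\rho_y$. Windows whose left columns lie among $w$ consecutive columns share a site of row $y+w-1$. The arcs from any $2w$ consecutive columns therefore have total length at most $4\rho_y$.

Sort the windows by left column, and lay their arcs end to end around a circle of length $4\rho_y$. This is the wrap-around rule of [26]. Suppose that the left columns of two windows differ by less than $2w$. Their arcs and all arcs between them have total length at most $4\rho_y$, so the two arcs are disjoint.

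Lift each arc to an interval that starts in $[0,4\rho_y)$. It lies within $[0,6\rho_y)$, which we identify with $I_y$. In slot $\nu$, use the phase $\nu\varphi\bmod1$, and calibrate the windows whose intervals contain a point $j-1+\theta$. Windows chosen at the same anchor have left columns at least $2w$ apart, so Lemma 2 applies. By (2), window $W$ is chosen in any $n_W$ consecutive slots.

There are at most $V/w$ anchors, so

$$R=kH\le18w\sum_y\rho_y+H\le18\rho V+H.\qquad∎\tag{3}$$

## 6 The CaliBypass Instruction Set

A *link* is a reference CNOT that crosses an inner band. Its control and target are its *terminals*. By (R1), all links of a band point the same way and lie in the same layer.

### 6.1 The Instructions

**(1) `LINK`** is the usual remote CNOT [17] from $c$ to $t$, along a column $s_1,\dots,s_H$. Prepare odd sites in $|+\rangle$ and even sites in $|0\rangle$. Apply $s_{2j-1}\to s_{2j}$ in layer 1. Apply $c\to s_1$ and $s_H\to t$ in the layer of the link. Apply $s_{2j}\to s_{2j+1}$ in layer 4. Measure odd sites in $Z$ and even sites in $X$.

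**(2) `SHIFT`** is teleportation across the band. The same Bell pairs are prepared, and the data qubit is called $s_0$. Bell measurements on $(s_0,s_1),\dots,(s_{H-2},s_{H-1})$ leave its state on $s_H$, up to a known Pauli operator. Applying this to all data qubits of a row next to the band gives (B2).

**(3) `LINK2`** executes two links, $c_1\to t_1$ and $c_2\to t_2$. It uses a path $s_1,\dots,s_{2\ell}$ with $\ell\ge2$, called the *lane*, and two *relays* $r$ and $r'$.

Each bond $(s_{2j},s_{2j+1})$ gets a sign. A $+$ bond applies $s_{2j}\to s_{2j+1}$ first and the opposite CNOT second. A $-$ bond uses the other order. We choose the $\ell-1$ signs so that their sum is $-1$ modulo 3. To do so, start with $(-)$ or $(+,+)$, according to parity, and append pairs $(+,-)$.

For links in layer 2, the instruction is as follows.

| Layer | Operations |
|---|---|
| Prepare | $s_{2j-1}$ and $r'$ in $\lvert+\rangle$; $s_{2j}$ and $r$ in $\lvert0\rangle$ |
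| 1 | $s_{2j-1}\to s_{2j}$ for all $j$ |
| 2 | $c_1\to s_1$, $c_2\to r$, $s_{2\ell}\to t_1$, $r'\to t_2$; first CNOT of every signed bond |
| 3 | $s_1\to r$, $r'\to s_{2\ell}$; second CNOT of every signed bond |
| 4 | $s_{2j-1}\to s_{2j}$ for all $j$ |
| Measure | $s_{2j-1}$ and $r'$ in $X$; $s_{2j}$ and $r$ in $Z$ |

For links in layer 3, exchange layers 2 and 3. No site has two gates in one layer. If one of the two links is absent, omit its two terminal gates. This is the same as giving it a control in $|0\rangle$ and a target in $|+\rangle$.

**Lemma 3.** *`LINK` and `LINK2` apply their links, followed by known $X$ operators on targets and known $Z$ operators on controls. An $X$ error on band sites adds $X$ on a subset of the targets. A $Z$ error on band sites adds $Z$ on a subset of the controls.*

*Proof.* An instruction touches its terminals in one layer only. Its other operations commute with the rest of the round, so we may analyze it alone.

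All arithmetic is over $\mathbb F_2$. Let $\alpha$ be the $Z$-basis bits of the controls. Expand each $|+\rangle$ as a sum over one bit, and collect these bits in a vector $z$. In each term, every band site holds a linear function of $(\alpha,z)$ at all times. The $Z$ results therefore have the form $Mz+N\alpha$. The matrix $M$ is square, since there are as many $Z$ measurements as $|+\rangle$ preparations.

We claim that setting all $Z$ results to zero determines $z$ and adds $\alpha$ to the targets. Let $e_j$ be the bit shared by $s_{2j-1}$ and $s_{2j}$ after layer 1. For `LINK`, the conditions are $e_1=\alpha$ and $e_{j+1}=e_j$, which proves the claim.

For `LINK2`, the zero result on $s_{2j}$ says that $s_{2j-1}$ and $s_{2j}$ hold the same bit $f_j$ after layer 3. Define
$$A(e,f)=(f,\,e+f),\qquad\text{so that}\qquad A^{-1}(e,f)=(e+f,\,e),\quad A^3=I.$$
A $+$ bond gives $(f_j,f_{j+1})=(e_{j+1},e_j+e_{j+1})$, which rearranges to $(e_{j+1},f_{j+1})=A(e_j,f_j)$. A $-$ bond gives $(f_j,f_{j+1})=(e_j+e_{j+1},e_j)$, which rearranges to $(e_{j+1},f_{j+1})=A^{-1}(e_j,f_j)$.

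At the control end, $f_1=e_1+\alpha_1$, and the zero result on $r$ gives $f_1=\alpha_2$. This fixes $(e_1,f_1)$ and hence every $e_j$. By the choice of signs,
$$(e_\ell,f_\ell)=A^{-1}(\alpha_1+\alpha_2,\ \alpha_2)=(\alpha_1,\ \alpha_1+\alpha_2).$$
Let $g$ be the bit of $r'$. Then $f_\ell=e_\ell+g$, so $g=\alpha_2$. The targets receive $e_\ell=\alpha_1$ and $g=\alpha_2$, as claimed. Exchanging layers 2 and 3 gives the same equations with $e$ and $f$ exchanged.

Taking $\alpha=0$ shows that $M$ is invertible. So for any $Z$ results exactly one $z$ contributes, and it differs from the solution above by a vector independent of $\alpha$. The targets thus receive $\alpha$ plus a known constant. The $X$ measurements contribute a sign whose exponent is a known affine function of $\alpha$. Up to a global sign, this is a product of $Z$ operators on the controls.

An $X$ error changes only the constant terms in this calculation, so it can change only the constant added to the targets. A $Z$ error contributes one more sign that is affine in $\alpha$. ∎

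### 6.2 Routing Around the Holes

Give each hole a *block* of $2w$ columns, extending $w/2$ beyond it on either side. The spacing in (B1) makes the blocks disjoint. Links outside the blocks use `LINK`.

```
row 8   A a B b c C d D
row 7   A B B . . C C D
row 6   A B # # # # C D
row 5   A B # # # # C D
row 4   A B # # # # C D
row 3   A B # # # # C D
row 2   A B B . . C C D
row 1   A a B b c C d D
```

*Figure 1. A block for $w=4$ and $m=1$. Capitals are lanes, lowercase letters are their relays, and # is the hole. Four lanes carry eight links.*

Number the columns of a block $0,\dots,2w-1$ and its rows $1,\dots,H$. For $0\le i<w/2$, the links in columns $2i$ and $2i+1$ share one `LINK2`. Its relays are $(2i+1,1)$ and $(2i+1,H)$. Its lane runs in straight segments through
$$(2i,1),\ (2i,i+1),\ (i,i+1),\ (i,H-i),\ (2i,H-i),\ (2i,H),$$
and is numbered from the control end. The right half of the block is the mirror image. An instruction that carries no link is omitted.

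**Lemma 4.** *These instructions are disjoint, lie in the array and avoid the holes. Hence (B1) holds.*

*Proof.* Lane $i$ has $H+2i$ sites, which is even and at least 4. By symmetry, consider the lower left quarter of the block, and let $i<j$. Lane $i$ stays in columns at most $2i$, so it misses the first segment of lane $j$. The rest of lane $j$ lies in rows above $i+1$ and columns beyond $i$. In those rows, lane $i$ uses only column $i$.

In row 1, lanes use even columns and relays use odd ones. In the rows of the hole, lane $i$ is in column $i<w/2$, outside the hole. Finally, an instruction stays within $w/2$ columns of each link that it carries. The reference circuit leaves $w/2$ empty columns on each side, so the instruction stays in the array. ∎

### 6.3 Fault Propagation

One fault in a lane can damage two links at once. The next lemma shows that this costs no distance.

**Lemma 5.** *The $X$ part of any fault in the physical circuit is equivalent to at most one $X$-type fault of the reference circuit. The same holds for $Z$.*

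*Proof.* A fault at an unchanged reference location is a reference fault, and a fault on an unused site has no effect. In a `SHIFT` round, different data qubits use disjoint sites. A fault there is a single-qubit error between two reference rounds.

Now take the $X$ part of a fault in `LINK` or `LINK2`. Suppose first that it acts on a control $c$. Its location is then the CNOT from $c$ into the band. The error is either $X_c$ after that gate, or $X$ on both qubits, which equals $X_c$ before the gate. Each is one fault of the reference link.

Otherwise the error acts only on band sites and targets. By Lemma 3, it amounts to $X$ on a subset of the targets. On one target, this is a fault of that link.

The remaining case is $X_{t_1}X_{t_2}$, with both links present. By (R1), $t_1$ and $t_2$ are targets of all their vertical gates, so this error commutes with layers 2 and 3. We may therefore place it just after layer 1 or just before layer 4. By (R2), a CNOT joins $t_1$ and $t_2$ in one of those layers. The error is a single fault of that CNOT.

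For the $Z$ part, exchange the roles of controls and targets. ∎

*End of the proof of Theorem 1.* By Lemmas 3 and 4, each reference round is executed in one round, up to a known Pauli frame. After this frame is applied to the results, we use the detectors and observables of the reference circuit.

Suppose that a set of faults flips a $Z$-basis observable and no detector. Then their $X$ parts alone do the same. By Lemma 5, so do at most as many reference faults. The argument for the other basis is identical. ∎

Call noise *local stochastic with rate $p$* if any $j$ given locations are all faulty with probability at most $p^j$.

**Corollary 6.** *Under such noise, the induced $X$-type reference faults are local stochastic with rate $\kappa p$, where $\kappa=6(H+w)+1$. The same holds for the $Z$-type faults. The rate remains $p$ away from the rows bordering inner bands, apart from the idle round at each `SHIFT`.*

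*Proof.* An instruction uses at most $H+w$ sites besides its terminals, and each site has six locations per round. Inner cuts are at least 2 apart, so each reference location receives faults from at most one instruction or added idle round, and from itself. This makes at most $\kappa$ physical locations. By Lemma 5, distinct reference faults of one type come from distinct physical faults. A union bound gives $(\kappa p)^j$. ∎

Thus any threshold bound for the reference circuit under local stochastic noise, with $X$ and $Z$ decoded separately, carries over with $p$ replaced by $\kappa p$. The factor $\kappa$ does not depend on the code distance, the array size or the load.

## 7 Evaluation

### 7.1 The Cost of Deformation

Take a rotated surface code with $a$ rows and $b$ columns of data qubits, now drawn along its own axes. Let $S$ be a set of data qubits. A *deformation isolating $S$* is a stabilizer or subsystem code on the remaining data qubits with two properties:

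- its stabilizers are products of the original checks;
- its bare logical operators are the original ones multiplied by checks.

This includes the superstabilizer constructions of [1, 5, 6, 7].

**Theorem 7.** *If a deformation isolating $S$ has distance at least $d$, then $ab\ge\big(d+\sqrt{|S|}\big)^2$.*

*Proof.* Let logical $X$ run along columns and logical $Z$ along rows. Take any representative of an original logical operator, and delete its support on $S$. The result commutes with all new stabilizers and anticommutes with the other new logical operator. So every representative has at least $d$ qubits outside $S$. If $S$ is empty, we are done.

Form a graph whose vertices are the $Z$ checks, together with a bottom vertex and a top vertex. Each data qubit is an edge, directed from the $Z$ check below it to the one above it. In the first and last rows, the missing check is replaced by the bottom or top vertex. A directed path from bottom to top has $a$ edges and supports a logical $X$. The $b$ columns are such paths, and they partition the edges.

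Let $\eta(v)$ be the largest number of edges of $S$ on a directed path from the bottom to $v$. Put $\lambda=\eta(\text{top})\ge1$. A path attaining $\lambda$ shows that $a\ge d+\lambda$.

For $1\le i\le\lambda$, let $C_i$ be the set of edges $v\to v'$ with $\eta(v)<i\le\eta(v')$. Since $\eta$ never decreases along an edge, $C_i$ is the whole edge boundary of the set $\{\eta\ge i\}$. The operator $Z$ on $C_i$ is therefore the logical $Z$ of the top row, multiplied by the checks in that set. Each column crosses $C_i$ exactly once, so $|C_i|=b$.

The function $\eta$ increases strictly along every edge of $S$. So the sets $C_i$ cover $S$, and one of them contains at least $|S|/\lambda$ of its edges. This gives $b\ge d+|S|/\lambda$. Hence
$$ab\ge(d+\lambda)\big(d+|S|/\lambda\big)\ge\big(d+\sqrt{|S|}\big)^2.\qquad∎$$

**Corollary 8.** *Suppose that the $d^2$ data sites of a patch have mean load $\rho$. Suppose also that the patch keeps distance $d$ by deformation within a rectangle containing those sites. Then every schedule that meets the deadlines enlarges the patch, in some slot, by a factor of at least $(1+\sqrt\rho)^2$.*

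*Proof.* In the long run, at least $\rho d^2$ of those sites are offline per slot on average. So $|S|\ge\rho d^2$ in some slot. ∎

### 7.2 Overall Performance

**1. The qubit overhead falls from order $\sqrt\rho$ to order $\rho$.** Table 1 evaluates the formulas for uniform drift. It assumes a large array that the logical layout fills up to a boundary layer.

| Load $\rho$ | Deformation, at least | CaliBypass, $m=1$ | CaliBypass, $m=4$ |
|---|---|---|---|
| formula | $2\sqrt\rho+\rho$ | $4\rho/(1-4\rho)$ | $2.5\rho/(1-2.5\rho)$ |
| 0.1% | 6.4% | 0.41% | 0.26% |
| 0.5% | 14.6% | 2.1% | 1.3% |
| 1% | 21% | 4.2% | 2.6% |
| 5% | 49.7% | 25% | 14.3% |

*Table 1. Extra qubits relative to the reference circuit, at equal distance.*

The boundary terms in Theorem 1 are small at the scale of the benchmarks in [1]. For $U=V=1000$, $w=4$, $m=1$ and $\rho=0.5\%$, the construction uses three bands. It leaves $996\times976$ sites, an overhead below 2.9%.

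**2. The overhead is optimal up to a constant.** A scheme that keeps $N$ sites online at mean load $\rho$ needs at least $N/(1-\rho)$ sites. To leading order, the overhead in Theorem 1(a) is within a factor $2+2/m$ of this bound.

The limit 2 cannot be improved by bands that are prepared afresh in each round. A set of $L$ parallel links has operator Schmidt rank $2^L$, and each CNOT across a horizontal line at most doubles that rank. So at least $L$ CNOTs cross above each band row, and $L$ cross below it. With four layers, at least $L/2$ sites of that row are busy.

**3. The time overhead is negligible.** At most a fraction $2V/\tau$ of all rounds is added. For $V=1000$, one-minute slots and 1 µs rounds, this is below $4\times10^{-5}$. Lattice surgery needs no extra rounds to keep its timelike distance.

**4. The gain persists asymptotically under log-normal drift.** This is the distribution fitted in [1].

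**Corollary 9.** *Let the ratios $\delta_W=\tau/T_W$ be identically distributed and log-normal, with mean $\rho/w^2$ and log-variance $\sigma^2>0$. Fix $w$, $\sigma$ and $C$, and let $1/\rho\le U,V\le\rho^{-C}$. As $\rho\to0$, the overhead is at most $\rho^{1-o(1)}$ with probability tending to one.*

*Proof.* Put $D(q)=2\sum_{W\ni q}\delta_W$. For $\mu\ge1$, Minkowski's inequality and the log-normal moments give
$$\|D(q)\|_\mu\le2\rho\,e^{(\mu-1)\sigma^2/2}.$$
Take a fixed $\mu>2C$. By Markov's inequality and a union bound, $D(q)\le1/24$ at all sites with probability tending to one. On that event $1/n_W\le2\delta_W$, so $\rho(q)\le D(q)$ and (3) applies.

Now take $\mu=1+\sqrt{2\ln U}/\sigma$. The expected maximum of $D$ over a row is at most
$$U^{1/\mu}\max_q\|D(q)\|_\mu\le2\rho\,e^{\sigma\sqrt{2\ln U}}=\rho^{1-o(1)}.$$
Apply Markov's inequality to the sum of these row maxima, which bounds the sum in (3). The boundary terms $H/V$ and $w/U$ are $O(\rho)$. ∎

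### 7.3 Limitations

Our comparison is at equal distance, which is the criterion for enlargement in [1]. It does not establish a lower logical error rate at a given physical error rate, because links are noisier than direct gates. For $w=2$ and $m=1$, two links use six band sites and twelve CNOTs, and the count grows with $w$ and $m$. Ramette et al. [20] found, in a simpler noise model, that a seam tolerates about 14 times the bulk noise. Whether these circuits behave similarly requires simulation, which we have not done.

The construction also assumes a square lattice, the gate order of Section 2.1 and known deadlines. It does not cover heavy-hexagon devices. When drift rates vary widely, the constant 18 and the gap between peak and mean load can cancel the gain at moderate loads.

## 8 Related Work

**Deformation and dropout methods.** CaliScalpel [1] is the closest work, and it builds on superstabilizers [5, 6] and Surf-Deformer [7]. Later circuits [8, 9, 10] avoid the spacelike loss for isolated ancilla or coupler dropouts, at the cost of spreading some checks over several rounds. They still lose distance at dropped data qubits, and every window inside a patch contains data qubits. Theorem 7 does not cover circuits defined on the mid-cycle code, such as LUCI [8].

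**Relocation methods.** LANCER [11] stalls the program and migrates states to idle qubits. ReloQate [12] moves whole patches to spare tiles and can react to unforeseen drift. Relocation escapes Corollary 8, as does pooling spare space among patches, and both can be economical when tiles are idle. Their cost depends on the logical layout and the program. Theorem 1 holds even for a circuit that keeps every tile busy.

**Syndrome-based methods.** Controls can also be tuned from detector statistics without spare qubits [13, 14, 16], and Gong and Hu prove convergence guarantees for this approach [15]. These methods do not release qubits for dedicated experiments. They are complementary to ours, since whatever drift they correct lowers $\rho$.

**Techniques used here.** A gap that travels through an array is familiar from wear leveling in classical memories [23]. Remote CNOTs [17] and distance-preserving seams between modules [20, 21] are known, as are seams that use fewer Bell pairs [22]. The bookkeeping in Lemma 3 follows quantum linear network coding [18]. Reading a double CNOT sideways is an instance of dual unitarity [19]. The layering in Theorem 7 is the argument behind Mirsky's theorem [27]. To our knowledge, the shared four-layer lane with its fault equivalence, the band schedules, and both overhead bounds are new.

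## 9 Conclusion

Deforming a patch around its offline qubits costs the square root of the offline fraction, whatever the schedule. CaliBypass lowers this to a linear cost, which under uniform drift approaches twice the counting bound. It keeps the round depth, every check and the fault distance of the original circuit. The main open question is how much of this gain remains at present error rates once the noise of the lanes is included.
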